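\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
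\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\title[Commutativity of $R$-equivalence]{Commutativity of $R$-equivalence on classical reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over an arbitrary field $k$. We prove that the group $G(k)/R$ of $R$-equivalence classes is abelian if $G$, or just its anisotropic kernel, is of classical type. No condition is imposed on the center of $G$. The main case is type $D_n$ with $n$ odd. There we write the class of a commutator as an integral over a conic, and evaluate the integral by deforming the two elements into a common maximal torus. For groups of arbitrary type we prove that $G(k)/R$ is abelian if $k$ is $p$-special, except possibly when $p=3$ and $G$ has a factor of type $E_6$ or $E_8$.

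\smallskip

\noindent {\em Keywords:} reductive group, $R$-equivalence, spinor group, cycle module, norm principle.

\smallskip

\noindent {\em MSC 2020: 20G15, 11E72, 14C25, 19B99}
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $G$ be a reductive group over a field $k$. The elements of $G(k)$ that can be joined to the identity by a rational curve form a normal subgroup $RG(k)$. The quotient $G(k)/R$ is the group of $R$-equivalence classes in the sense of Manin \cite{Ma}, and it is a basic obstruction to the rationality of $G$. Colliot-Th\'el\`ene and Sansuc computed it for tori \cite{CTS}. It is equal to $SK_1(A)$ for $G=\SL_1(A)$ \cite{Vo}, and to the Whitehead group for an isotropic simply connected almost simple group \cite{Gi3}. Gille and Stavrova have extended it to group schemes and studied its behaviour under specialization \cite{GS}.

It is a long-standing question whether $G(k)/R$ is always abelian; see for instance \cite[Remark 4.5]{BS}. Positive results are available over special fields, such as number fields and two-dimensional geometric fields \cite{Gi1,CGP}. Over an arbitrary field the answer is known for the two extreme isogeny types of semisimple classical groups. The adjoint case is due to Merkurjev \cite{Me2}, and the simply connected case to Chernousov and Merkurjev \cite{CM1}, see also \cite[Th\'eor\`eme 7.7]{Gi3}.

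These two theorems do not cover the intermediate isogeny types, nor the groups with a central torus. The reason is that a commutator in $G(k)$ is the image of an element of the simply connected group $\Gsc(k)$ that need not be a commutator there. What has to be understood is the commutator morphism
$$
c:\Gad\times\Gad\longrightarrow\Gsc .
$$
Our main result answers the question for all reductive groups of classical type.

\begin{theorem}\label{thm_main}
Let $G$ be a reductive group over a field $k$. Assume that the semisimple anisotropic kernel of $G$ has no factor of type ${}^{3,6}D_4$, $F_4$, $E_6$, $E_7$ or $E_8$. Then $c(a,b)\in R\Gsc(k)$ for all $a,b\in\Gad(k)$. In particular, the group $G(k)/R$ is abelian.
\end{theorem}

We do not settle the question for anisotropic exceptional groups over a general field. For those we prove the following weaker statement. A field is \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$.

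\begin{theorem}\label{thm_special}
Let $G$ be a reductive group over a field $k$ and let $p$ be a prime number. If $p=3$, assume that $G$ has no factor of type $E_6$ or $E_8$. Then for all $a,b\in\Gad(k)$, the element $c(a,b)$ becomes $R$-trivial over a finite extension of degree prime to $p$. In particular, $G(k)/R$ is abelian if $k$ is $p$-special.
\end{theorem}

Both statements reduce to almost simple groups in characteristic zero. The types $A$, $B$, $C$ and $D_n$ with $n$ even then follow by short arguments from known norm principles (Sections \ref{sec_comm} and \ref{sec_special}). Most of the paper is devoted to type $D_n$ with $n$ odd.

In that case $\Gsc=\Spin(A,\sigma)$, where $A$ is Brauer equivalent to a quaternion algebra. Let $C$ be the associated conic. Over $k(C)$, any two elements $a,b$ can be moved inside their $R$-classes into a common maximal torus (Lemma \ref{lem_torus}). This is a variant of the construction by which Scavia recently proved the norm principle for extended Clifford groups of quadratic forms \cite{Sc}. Thus $c(a,b)$ is $R$-trivial over $k(C)$, and the problem is to descend to $k$.

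For this we use the description of $\Spin(A,\sigma)(k)/R$ by $K_1$-zero-cycles, due to Chernousov and Merkurjev \cite{CM2} and based on a construction of Rost. We show that the class of $c(a,b)$ is the integral over $C$ of a relative cohomology class (Proposition \ref{prop_theta}). This integral makes sense when $a$ and $b$ are rational maps on $C$, and it is invariant under deformation. Once $a$ and $b$ lie in one torus, the integrand is a cup product, analogous to the commutator pairing of Brylinski and Deligne \cite{BD}. The last step is to show that this cup product is the polarization of a quadratic function defined on the whole group (Proposition \ref{prop_psi}). Deforming back to the constant elements then shows that the integral vanishes.

Section \ref{sec_proof} contains the proofs of the two theorems, and consequences for isotropic groups and for the groups $G(B)/R$ of \cite{GS} over semilocal rings.

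\bigskip

\noindent{\bf Notations and conventions.}
Reductive groups are connected. We denote by $\Gad$ the adjoint quotient of $G$, and by $\Gsc$ the simply connected cover of its derived group. The group $\Gsc$ is a product of Weil restrictions of absolutely almost simple groups, which we call the \emph{factors} of $G$. An element of $RG(k)$ is called \emph{$R$-trivial}. We put $[a,b]=aba^{-1}b^{-1}$. For algebras with involution we follow \cite{KMRT}. We write $H^i(F)=H^i(F,\ZZ/2)$ for a field $F$ of characteristic zero, and $\cH^i$ for the corresponding Zariski sheaf on smooth schemes.

\section{The commutator map}\label{sec_comm}

\subsection{Definition and first reductions}
The commutator map of $\Gsc$ factors through a morphism $c:\Gad\times\Gad\to\Gsc$.

\begin{definition}
A reductive $k$-group $G$ has \emph{property (C)} if $c(a,b)\in R\Gsc(k)$ for all $a,b\in\Gad(k)$.
\end{definition}

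Property (C) implies that $G(k)/R$ is abelian. It can be checked on the factors of $G$, since $R$-equivalence commutes with products and Weil restrictions \cite[\S 2]{GS}.

Assume that $k$ is infinite. Then $G(k)/R=1$ if $G$ is $k$-rational. In general $G$ is unirational, so $RG(k)$ is Zariski dense. The class of $c(a,b)$ depends only on the classes of $a$ and $b$. Hence it is enough to check (C) when $a$, $b$ and $ab$ are regular semisimple.

\begin{lemma}\label{lem_levi}
Let $L$ be a Levi subgroup of a parabolic $k$-subgroup of $G$. If $L$ has property {\rm (C)}, then so does $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is adjoint. The map $L(k)/R\to G(k)/R$ is onto \cite[\S 3.3]{GS}. The restriction of $c$ to $L\times L$ factors through the commutator morphism of $L$ and the map $L^{\mathrm{sc}}\to\Gsc$.
\end{proof}

\emph{From now until the end of Section \ref{sec_psi}, the field $k$ has characteristic zero.}

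\subsection{A retraction lemma}

\begin{lemma}\label{lem_retract}
Let $1\to G\to H\xrightarrow{f} H'\to1$ be an exact sequence of reductive $k$-groups. Assume that $H(F)\to H'(F)$ is onto for $F=k(H')$. Then $G(k)/R\to H(k)/R$ is injective.
\end{lemma}

\begin{proof}
The map $f$ has a rational section $s$. It is defined at some $x_0\in H'(k)$, and after replacing $s(x)$ by $s(xx_0)s(x_0)^{-1}$ we have $s(1)=1$. The rational map $h\mapsto h\,s(f(h))^{-1}$ from $H$ to $G$ is defined along $G$ and is the identity there. It therefore sends a rational curve joining two points of $G(k)$ in $H$ to such a curve in $G$. Finally, two $R$-equivalent points of a group are joined by a single rational curve \cite[Lemma 2.2]{GS}.
\end{proof}

We use two known results on norms.

\smallskip

\noindent(N1) (Gille \cite{Gi1}, Merkurjev \cite{Me1}) If $f:H\to\GG_m$ is a character of a reductive group and $E/k$ is a finite extension, then $N_{E/k}\bigl(f(RH(E))\bigr)\subseteq f(RH(k))$.

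\smallskip

\noindent(N2) (Merkurjev \cite[Proposition 6.1]{Me1}) If $(B,\tau)$ is a central simple algebra with unitary involution, the reduced norms of its unitary elements are the elements $\Nrd(x)/\tau(\Nrd(x))$ with $x\in B^\times$.

\subsection{First cases}
We shall use the identity
\begin{equation}\label{eq_square}
a^2\,b^2\,(ab)^{-2}=a\,[a,b]\,a^{-1}.
\end{equation}

\begin{proposition}\label{prop_abc}
An absolutely almost simple group of type $A$, $B$, $C$ or $G_2$ has property {\rm (C)}.
\end{proposition}

\begin{proof}
The group $\Gad$ is rational in inner type $A$ and in type $B$, and $\Gsc$ is rational in type $C$. In type $G_2$ the maximal tori have dimension $2$, so they are rational \cite{Vo} and $G(k)/R=1$.

There remains the case $\Gsc=\SU(B,\tau)$. Consider the $k$-group
$$
H=\bigl\{(u,x)\in \mathrm{U}(B,\tau)\times\GL_1(B)\ \big|\ \Nrd(u)=\Nrd(x)/\tau(\Nrd(x))\bigr\}.
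$$
It is an extension of $\GL_1(B)$ by $\Gsc$. By (N2) and Lemma \ref{lem_retract}, the map $\Gsc(k)/R\to H(k)/R$ is injective.

Every element of $\Gad(k)$ lifts to a similitude $b$, with multiplier $\mu(b)\in k^\times$. The element $x_t=1-t+tb$ commutes with $\tau(x_t)$. Hence $(x_t\,\tau(x_t)^{-1},x_t)$ is a rational curve in $H$ from $1$ to $m(b)=(b^2/\mu(b),\,b)$. For two similitudes $a,b$, the identity \eqref{eq_square} gives
$$
(a[a,b]a^{-1},\,1)=m(a)\,m(b)\,m(ab)^{-1}\in RH(k).
$$
Thus $[a,b]\in R\Gsc(k)$.
\end{proof}

Let $(A,\sigma)$ be a central simple algebra of even degree with orthogonal involution. Its Clifford group $\Gamma$ is a central extension of $\mathrm{O}^+(A,\sigma)$ by $\GG_m$, so it is rational by the Cayley transform. The kernel of the spinor norm $\sn:\Gamma\to\GG_m$ is $\Spin(A,\sigma)$. The next lemma also follows from the norm maps of \cite{CM1}.

\begin{lemma}\label{lem_res}
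Let $G=\Spin(A,\sigma)$. If $g\in G(k)$ becomes $R$-trivial over an extension $E/k$ of degree $d$, then $g^d\in RG(k)$.
\end{lemma}

\begin{proof}
Let $H\subset\Gamma\times R_{E/k}(\Gamma_E)$ be the subgroup of pairs $(\gamma,x)$ such that $\sn(\gamma)=N_{E/k}(\sn(x))$. It is an extension of $R_{E/k}(\Gamma_E)$ by $G$, and Lemma \ref{lem_retract} applies to it by (N1). The element $(g^d,g)$ is $R$-trivial, being the image of $g$ under the morphism $\Gamma\to H$, $\gamma\mapsto(\gamma^d,\gamma)$. The element $(1,g)$ is $R$-trivial by assumption. Hence so is $(g^d,1)$.
\end{proof}

\section{The case of $p$-special fields}\label{sec_special}

\begin{proposition}\label{prop_special}
Assume that $k$ is $p$-special, and let $G$ be simply connected and absolutely almost simple. Exclude type $D_n$ with $n$ odd if $p=2$, and types $E_6$ and $E_8$ if $p=3$. Then $G$ has property {\rm (C)}.
\end{proposition}

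\begin{proof}
By Proposition \ref{prop_abc} we may assume that $G$ is of type $D$, $E$ or $F$. For a maximal $k$-torus $T\subset G$ with root system $\Phi$, the Galois group acts on $\Phi$ through a $p$-subgroup $\Pi$ of $\Aut(\Phi)$.

\smallskip

\noindent{\it The case $p=2$.}
Let $\alpha_1,\dots,\alpha_r$ be pairwise orthogonal long roots, with $r$ as large as possible. By Sylow's theorem we can choose them so that their reflections and $\Pi$ lie in one $2$-group. Reflections in long roots that lie in a $2$-group commute. So this $2$-group contains no further such reflection, and $\Pi$ stabilizes the set $\{\pm\alpha_i\}$. Let $w$ be the product of the $r$ reflections. For every coweight $y$ we have
\begin{equation}\label{eq_frame}
2y=(y+wy)+\sum_i\alpha_i(y)\,\alpha_i^\vee .
\end{equation}
The torus $T'$ with cocharacter lattice $\bigoplus\ZZ\alpha_i^\vee$ is rational, being a product of Weil restrictions of one-dimensional tori.

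Suppose that $G$ is not of type $E_6$. Then $w=-1$ and the center of $G$ is killed by $2$, so squaring defines a morphism $\Gad\to G$. By \eqref{eq_frame}, its restriction to the image of $T$ in $\Gad$ factors through $T'$. It therefore takes $R$-trivial values on semisimple elements, and (C) follows from \eqref{eq_square}.

In type $E_6$ the map $G(k)\to\Gad(k)$ is onto, and $r=4$. By \eqref{eq_frame}, squaring on $T$ factors through the product of $T'$ and a two-dimensional torus, which is rational. Hence $G(k)/R$ has exponent at most $2$ and is abelian.

\smallskip

\noindent{\it The case of odd $p$.}
A group of type $D_n$ is split unless it is trialitarian. If $G$ is of type $E_7$ and $p=3$, then $\Pi$ is conjugate to a subgroup of $W(E_6)$, so $G$ is isotropic. Either its anisotropic kernel is classical and Lemma \ref{lem_levi} applies, or it has index $E_{7,1}^{78}$ and $G(k)/R=1$ by \cite{ACP,Th}.

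In the other cases the center has order prime to $p$, so $G(k)\to\Gad(k)$ is onto. It is thus enough to show that $T(k)\subset RG(k)$ for every $T$. If $\Pi$ is cyclic, then $T(k)/R=1$ \cite{CTS}. Otherwise $(\Phi,p)$ is $(E_8,5)$, $(F_4,3)$ or $(D_4,3)$. In these cases a Sylow $p$-subgroup of $\Aut(\Phi)$ lies in $W(A_{p-1}\times A_{p-1})$, where we use $\Aut(D_4)=W(F_4)$. It follows that $T$ lies in a $k$-subgroup
$$
H=\bigl(\SL_1(D)\times H_1\bigr)/\mu_p,\qquad \deg D=p .
$$

For $E_8$ and $F_4$ we have $H_1=\SL_1(D')$. The representation $\Lie(G)/\Lie(H)$ shows that $D$ and $D'$ generate the same subgroup of the Brauer group. For $D_4$ we have $H_1=R^1_{L/k}\GG_m$, where $L$ is the cyclic cubic extension over which $G$ becomes inner. Then $G_L$ and its Levi subgroup $H_L$ are split.

Put $H'=(\SL_1(D)\times H_1\times\GG_m)/\mu_p$, and let $f:H'\to\GG_m$ be the $p$-th power of the last coordinate. An element of $f(H'(k))$ is a reduced norm from $D$, and in the case of $D_4$ it is a norm from $L$. So it is a norm from a finite extension which splits $H'$, and it lies in $f(RH'(k))$ by (N1). The kernel of $f$ is $\SL_1(D)\times H_1$. Its $k$-points are $R$-trivial, by Wang's theorem on $SK_1$ and the rationality of $R^1_{L/k}\GG_m$. Therefore $H'(k)/R=1$, and $H(k)/R=1$ by Hilbert's Theorem 90.
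\end{proof}

\begin{corollary}\label{cor_even}
A non-trialitarian group of type $D_n$ with $n$ even has property {\rm (C)}.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop_special} over the fixed field of a Sylow $p$-subgroup of the absolute Galois group. It shows that $c(a,b)$ becomes $R$-trivial over a finite extension of degree prime to $p$. By Lemma \ref{lem_res} its class has finite order prime to $p$. This holds for every $p$.
\end{proof}

\section{Type $D_n$ with $n$ odd: deformations over a conic}\label{sec_conic}

\subsection{Two similitudes in one torus}
The proof of the following lemma is an adaptation of Scavia's proof of \cite[Theorem 1.2]{Sc}, where the two similitudes are Galois conjugate.

\begin{lemma}\label{lem_torus}
Let $(V,q)$ be a nondegenerate quadratic space of dimension $2n$ over a field $F$ of characteristic zero, and let $a,b\in\GO^+(q)(F)$. There exist $g,h\in\SO(q)(F)$ such that $ag$ and $bh$ lie in a common maximal torus of $\GO^+(q)$.
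\end{lemma}

\begin{proof}
Let $\sigma$ be the adjoint involution and $\mu$ the multiplier. Call a proper similitude $s$ \emph{generic} if it has $2n$ distinct eigenvalues. Then $E=F[s]$ is a $\sigma$-stable \'etale algebra, equal to its own centralizer in $\End(V)$. The eigenvalues $\pm\sqrt{\mu(s)}$ of a proper similitude have even multiplicity, so they do not occur. Hence $\sigma$ exchanges the geometric idempotents of $E$ in pairs, and the similitudes contained in $E$ form a maximal torus $T_s$ of $\GO^+(q)$. Under an $E$-linear identification $V=E$, the bilinear form is $(x,y)\mapsto\ell(x\sigma(y))$ for a $\sigma$-invariant linear form $\ell$. Thus $\sigma|_E$ defines an isometry $r_s$ of $V$, with $r_s^2=1$ and $r_sxr_s=\sigma(x)$ for $x\in E$.

Since $\SO(q)(F)$ is dense, we may assume that $a$ and $b$ are generic. Put $a'=ar_a$ and $b'=br_b$. These are symmetric similitudes of trace zero, with $a'^2=\mu(a)$ and $b'^2=\mu(b)$. Over $\overline F$ they are scalar multiples of orthogonal involutions of trace zero. Such involutions form one $\SO(q)$-conjugacy class. This class contains two elements whose product is generic, as one sees by taking suitable reflections in $n$ orthogonal planes. After conjugating $b'$ by a general element of $\SO(q)(F)$, we may therefore assume that $s=a'b'$ is generic.

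Conjugation by $a'$ and by $b'$ sends $s$ to $b'a'=\sigma(s)$. So $a'r_s$ and $b'r_s$ commute with $s$ and belong to $T_s(F)$. They are proper, with multipliers $\mu(a)$ and $\mu(b)$, hence they differ from $a$ and $b$ by elements of $\SO(q)(F)$.
\end{proof}

\subsection{The setting}\label{subsec_setting}
Let $G=\Spin(A,\sigma)$, where $\deg A=2n$ and $n\geq3$ is odd. Then $A\cong M_n(Q)$ for a quaternion algebra $Q$. If $Q$ is split, Lemma \ref{lem_torus} and the rationality of $\SO(q)$ show that $G$ has property (C). \emph{We assume from now on that $Q$ is a division algebra.}

Let $C$ be the conic of $Q$. For a $k$-scheme $Y$ we write $Y_C=C\times Y$. Let $X$ be the involution variety of $(A,\sigma)$. If $F$ splits $Q$, then $A_F=\End(V)$, the involution is adjoint to a quadratic form $q$, and $X_F\subset\mathbf P(V)$ is the quadric $q=0$. A diagonalization of the skew-hermitian form that defines $\sigma$ embeds $C$ in the Severi--Brauer variety of $A$, so that $C_F=\mathbf P(V_1)$ for a nondegenerate plane $V_1\subset V$. The intersection $C\cap X$ is a closed point $P$ of degree $2$.

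We call a field $F/k$ \emph{isotropic} if $X(F)\neq\emptyset$. This means that $F$ splits $Q$ and that $G_F$ is isotropic. A point of a $k$-scheme is \emph{isotropic} if its residue field is. A dense open subset of a smooth scheme is \emph{large} if all points of codimension one outside it are isotropic.

Let $Z$ be the center of the Clifford algebra of $(A,\sigma)$, and let $\mu$ be the center of $G$. The vector and half-spin representations embed $\mu$ in $\GG_m\times R_{Z/k}\GG_m$. We put
$$
\Omega=\bigl(G\times\GG_m\times R_{Z/k}\GG_m\bigr)/\mu,\qquad S=\Omega/G .
$$
The center of $\Omega$ is a quasi-trivial torus, so $\Omega(k)\to\Gad(k)$ is onto. The inclusion $\GG_m\subset R_{Z/k}\GG_m$ gives a homomorphism from the Clifford group $\Gamma=(G\times\GG_m)/\mu_2$ to $\Omega$. The character lattice of $S$ consists of the $(z;x,y)\in\ZZ^3$ with $2z+x-y\equiv0\bmod 4$. Its basis $(0;1,1)$, $(1;2,0)$, $(1;0,2)$ is Galois stable, so $S$ is quasi-trivial as well.

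Let $\cT$ be the variety of maximal tori of $\Omega$. We use the smooth varieties
$$
Y_1=\{(T,a)\mid T\in\cT,\ a\in T\},\qquad Y_2=\{(T,a,b)\mid T\in\cT,\ a,b\in T\},
$$
and the vector bundle $\gt$ over $\cT$ with fibers $\Lie(T)$. Let $X_*$ be the cocharacter lattice of a geometric maximal torus. The monodromy group of the universal torus, over $\cT$ or over $\cT_C$, is the subgroup $\widetilde W$ of $\Aut(X_*)$ generated by the Weyl group and the $*$-action.

A point $a$ of a torus $T$ has a Kummer class in $H^1(-,T[2])$. Hence a $\widetilde W$-invariant bilinear form $B$ on $T[2]=X_*/2$ defines a cup product
$$
a\cup_Bb\in H^2(Y_2,\ZZ/2).
$$

\subsection{A cycle module}
We use Rost's theory of cycle modules \cite{Ro}. The groups $A_0(X_F,K_*)$ of zero-cycles with coefficients in Milnor $K$-theory form a cycle module over $k$ \cite[\S 7]{Ro}. We put
$$
M_*(F)=A_0(X_F,K_*)\big/K_*(F)\cdot[P].
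$$
Since $P$ has degree $2$, the norm map induces a morphism of cycle modules
$$
\nu:M_*(F)\longrightarrow K_*(F)/2\longrightarrow H^*(F).
$$
We denote its kernel by $M'_*$.

\begin{lemma}\label{lem_M}
Let $F/k$ be a field extension.

\smallskip

\noindent{\rm (1)} We have $2M_*(F)=0$ and $M'_0(F)=0$. Consequently $M'_1(F(t))=M'_1(F)$.

\smallskip

\noindent{\rm (2)} If $F$ is isotropic, then $\nu:M_1(F)\to F^\times/F^{\times2}$ is bijective.

\smallskip

\noindent{\rm (3)} There is a homomorphism $\cl:\Gamma(F)\to M_1(F)$, natural in $F$, such that $\nu\circ\cl$ is the spinor norm modulo squares. If $g\in G(F)$ and $\cl(g)=0$, then $g\in RG(F)$.
\end{lemma}

\begin{proof}
If $F$ is isotropic, then $X_F$ is smooth, projective and rational, so the norm $A_0(X_F,K_*)\to K_*(F)$ is bijective. This gives (2).

Put $F'=F\otimes_k k(P)=F[\sqrt d\,]$. Restriction to $F'$ followed by transfer shows that $2x=N(x)\cdot[P]$ for every $x\in A_0(X_F,K_*)$, so $2M_*=0$. The degree map on $\mathrm{CH}_0(X_F)$ is injective by a theorem of Merkurjev, see \cite{Kr}. Hence $M_0(F)$ embeds in $\ZZ/2$. The last assertion of (1) follows from the homotopy property of cycle modules.

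Since $A$ has index at most $2$, the main theorem of \cite{CM2} provides an isomorphism $\Gamma(F)/RG(F)\cong A_0(X_F,K_1)$. It is natural in $F$ and identifies the spinor norm with the norm map. We let $\cl$ be the induced map. If $g\in G(F)$ and $\cl(g)=0$, then the image of $g$ is $u\cdot[P]$ with $u^2=1$. Now $(-1)\cdot[P]$ is the transfer of $-1\in F'^\times=A_0(X_{F'},K_1)$. It vanishes because $-1$ is the quotient of $\sqrt d$ by its conjugate.
\end{proof}

Let $F'$ be a quadratic \'etale $F$-algebra whose factors are isotropic. By (2), the transfer is a homomorphism
$$
\tr_{F'/F}:F'^\times\longrightarrow M_1(F)
$$
which lifts the norm. It kills squares. It also kills $F^\times$, by the projection formula and the inclusion $M_0(F)\subset\ZZ/2$.

\subsection{A relative cohomology group}\label{subsec_E}
We also write $M_i$ for the Zariski sheaf of unramified elements on smooth $k$-schemes and their localizations. Its cohomology is computed by the cycle complex and is homotopy invariant \cite{Ro,De}. For such a scheme $Y$ we put
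$$
\cE(Y)=\mathbb H^1\bigl(Y,\ M_2\xrightarrow{\nu}\cH^2\bigr),
$$
with $M_2$ in degree $0$. This is the group of classes of pairs consisting of an $M_2$-torsor and a trivialization of the induced $\cH^2$-torsor. It is contravariant in $Y$, and there is an exact sequence
\begin{equation}\label{eq_E}
H^0(Y,M_2)\to H^0(Y,\cH^2)\to\cE(Y)\to H^1(Y,M_2)\to H^1(Y,\cH^2).
\end{equation}
We denote by $[\xi]\in\cE(Y)$ the image of $\xi\in H^0(Y,\cH^2)$.

For connected $Y$, the cycle complexes describe $\cE(Y)$ as the group of pairs
\begin{equation}\label{eq_pairs}
\bigl(\xi,(x_y)\bigr)\in H^2(k(Y))\oplus\bigoplus_{y\in Y^{(1)}}M_1(k(y)),\qquad \nu(x_y)=\partial_y\xi ,
\end{equation}
modulo the pairs $(\nu\eta,(\partial_y\eta))$ with $\eta\in M_2(k(Y))$. No condition in codimension two is needed: the boundary of $(x_y)$ is killed by $\nu$, and $M'_0=0$.

\begin{lemma}\label{lem_E}
The map $\cE(Y)\to\cE(W)$ is bijective if $W$ is a large open subset of $Y$, or if $W$ is a vector bundle over $Y$.
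\end{lemma}

\begin{proof}
At an isotropic point $y$, the equation $\nu(x_y)=\partial_y\xi$ has a unique solution by Lemma \ref{lem_M}(2). This gives the first case. The second follows from \eqref{eq_E} and the five lemma.
\end{proof}

Consider a class given by a pair $(\xi,x)$ in which $x_y$ vanishes outside a smooth divisor $H\subset Y$, so that $x\in H^0(H,M_1)=H^1_H(Y,M_2)$. The standard properties of Gysin maps \cite{Ro,De} give two rules for pulling it back along a morphism $f:Y'\to Y$.

\smallskip

\noindent(P1) If $f$ is transversal to $H$, the pull-back is given by the pair $(f^*\xi,f^*x)$.

\smallskip

\noindent(P2) If $\xi=0$ and $f$ factors through $H$, the pull-back is the image of the class $c_1(f^*N)\cdot f^*x\in H^1(Y',M'_2)$, where $N$ is the normal bundle of $H$.

\subsection{Integration and deformation}
Let $U$ be a large open subset of a smooth projective curve $C'$ over a field $F/k$. Push-forward along $C'$ defines a map
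$$
\textstyle\int:\ \cE(U)=\cE(C')\longrightarrow H^1(C',M_2)\longrightarrow M_1(F),
$$
which sends the pair \eqref{eq_pairs} on $C'$ to the sum of the transfers of the $x_y$. It vanishes on classes pulled back from $\Spec F$.

Let $Y$ be a smooth $k$-variety and let $\xi\in\cE(Y_C)$. For a large open $U\subset C$ and $y\in Y(U)$, we put
$$
\langle\xi,y\rangle=\textstyle\int(\mathrm{id},y)^*\xi\ \in M_1(k).
$$
This does not change when $U$ is replaced by a smaller large open subset. We regard $k$-points of $Y$ as constant maps on $C$.

We say that $y_0,y_1\in Y(U)$ are \emph{linked} if they are the restrictions to $U\times\{0\}$ and $U\times\{1\}$ of a morphism $W\to Y$, where $W$ is a large open subset of $C\times\mathbf A^1$ containing $U\times\{0,1\}$. By Lemma \ref{lem_E} we have $\cE(W)=\cE(C\times\mathbf A^1)=\cE(C)$. Therefore
\begin{equation}\label{eq_linked}
\langle\xi,y_0\rangle=\langle\xi,y_1\rangle\qquad\text{if $y_0$ and $y_1$ are linked.}
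\end{equation}

\begin{proposition}\label{prop_deform}
Let $a,b\in\Omega(k)$. There exist a large open $U\subset C$ and a point $(T,a',b')\in Y_2(U)$ such that $(a,b)$ and $(a',b')$ are linked in $(\Omega\times\Omega)(U)$.
\end{proposition}

\begin{proof}
The point $P$ is isotropic and generates $\Pic(C)$. So $C\smallsetminus P$ is large and is the spectrum of a principal ideal domain. Over it, $A$ is the endomorphism algebra of a free module, $\sigma$ is adjoint to a unimodular form $q$, and $\Gamma$ is the even Clifford group of $q$.

Let $g\in\SO(q)(k(C))$. Write $g$ as a product of reflections in unimodular vectors $v_1,\dots,v_{2r}$. Choose a unimodular vector $v_0$ with $q(v_0)\neq0$ which is proportional to none of them, and put $v_i(t)=(1-t)v_0+tv_i$. The vectors $v_i(t)$ do not vanish at any point of codimension one of $(C\smallsetminus P)\times\mathbf A^1$. Hence such a point is isotropic if some $q(v_i(t))$ vanishes there. Likewise the zeros of the $q(v_i)$ on $C\smallsetminus P$ are isotropic. It follows that
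$$
v_1(t)\cdots v_{2r}(t)/q(v_0)^r\in\Gamma
$$
links $1$ to a lift of $g$, over a suitable large open $U$. Apply this to the two elements given by Lemma \ref{lem_torus} over $k(C)$. We obtain a pair $(a',b')$, linked to $(a,b)$, which lies in a maximal torus $T$ of $\Omega_{k(C)}$.

It remains to show that $T\in\cT(k(C))$ extends over every closed point $y\in C$ which is not isotropic. The field $k(y)$ splits $Q$, so $G_{k(y)}$ is anisotropic. The subspace $\Lie(T)$ specializes in the Grassmannian to a commutative subalgebra of $\Lie(\Omega)\otimes k(y)$. Its elements are semisimple, because $G_{k(y)}$ has no nonzero rational nilpotent element. Its dimension is the rank of $\Omega$, so it is the Lie algebra of a maximal torus. Since $\cT$ is locally closed in the Grassmannian, $T$ extends over $y$.
\end{proof}

\section{The class of a commutator as an integral}

\subsection{A torsor on the Clifford group}

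\begin{proposition}\label{prop_rho}
There is a class $\rho\in H^1(\Gamma_C,M_2)$ such that, for every $g\in\Gamma(k)$, the push-forward of $\rho|_{C\times g}-\rho|_{C\times1}$ to $M_1(k)$ is $\cl(g)$.
\end{proposition}

\begin{proof}
We use the geometric notation $V$, $q$, $V_1$ of \S\ref{subsec_setting}, and let $\Gamma$ act on $V$ by the vector representation. All the varieties below are defined over $k$.

\smallskip

\noindent{\it Step 1: two auxiliary varieties.}
Put
$$
\Sigma=\{(p,g,x)\in C\times\Gamma\times X\mid gx=x,\ x\perp p\}.
$$
The variety of pairs $(p,x)$ with $x\perp p$ is the blow-up of $X$ along the smooth subquadric in $\mathbf P(V_1^\perp)$. The variety $\Sigma$ is fibered over it, and the fibers are parabolic subgroups of $\Gamma$. Hence $\Sigma$ is smooth and irreducible of dimension $\dim\Gamma$. Let $e$ be the eigenvalue of $g$ on the line $x$, a unit on $\Sigma$. On each fiber it is a character with connected kernel. So the divisor of $1+e$ is a smooth irreducible subvariety $\Sigma'$.

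Let $D\subset\Gamma$ be the irreducible divisor where $g$ has the eigenvalue $-1$. Since $\Pic(\Gamma)=0$, it is the divisor of a function $f$. For general $g\in D$, the space $V_g=\ker(1+g)$ is a nondegenerate plane, and $p\mapsto V_g\cap p^\perp$ is an isomorphism from $C$ to $\mathbf P(V_g)$. Thus $\Sigma'$ maps birationally onto a divisor $D'\subset C\times D$. Its general fiber over $D$ consists of the two points $p$ for which the line $V_g\cap p^\perp$ is isotropic.

\smallskip

\noindent{\it Step 2: a function on $C\times D$.}
Over $F=k(C\times D)$, let $v$ span the line $p$ and let $w$ span $V_g\cap p^\perp$. Put $\varphi=q(w)/q(v)\in F^\times/F^{\times2}$. We claim that
\begin{equation}\label{eq_div}
\mathrm{div}(\varphi)\equiv D'+P\times D\pmod 2 .
\end{equation}
Indeed, over the local ring of a point of codimension one of the normalization of $C\times D$, we can take $q$ unimodular and $v,w$ primitive. Then $q(v)$ is a unit except along $P\times D$, where it has a simple zero. If $q(w)$ is not a unit, the reduction of $w$ gives a point of $\Sigma'$. This happens only along $D'$, and the zero is simple by Step 1. This proves \eqref{eq_div}.

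Since $v\perp w$, the form $q$ is isotropic over $F'=F[\sqrt{-\varphi}\,]$. So $x_3=\tr_{F'/F}(\sqrt{-\varphi}\,)$ is an element of $M_1(F)$ with $\nu(x_3)=\varphi$.

\smallskip

\noindent{\it Step 3: the cycle.}
The function fields of $\Sigma$ and $P\times\Gamma$ are isotropic. So $1+e$ and $f$ define elements of $M_1(k(\Sigma))$ and $M_1(k(P\times\Gamma))$. Let $x_1$ and $x_2$ be their push-forwards to the cycle complex of $\Gamma_C$. The image under $\nu$ of the boundary of $x_1+x_2+x_3$ is
$$
D'+P\times D+(D'+P\times D)\equiv0\pmod2 .
$$
Since $M'_0=0$, the chain $x_1+x_2+x_3$ is a cycle. Let $\rho$ be its class.

\smallskip

\noindent{\it Step 4: its push-forward.}
Let $\phi\in H^0(\Gamma,M_1)$ be the push-forward of $\rho$. By base change, $\phi(g)$ is the push-forward of $\rho|_{C\times g}$. The generic fiber of $\Sigma\to\Gamma$ is the scheme of eigenlines of $g$, so
$$
\nu(\phi)=\Nrd(1+g)\,f^2\in k(\Gamma)^\times/k(\Gamma)^{\times2}.
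$$
By the Zassenhaus formula for the spinor norm \cite{Za}, the function $\Nrd(1+g)/\sn(g)$ is a square in $\overline k(\Gamma)$. Its value at $1$ is $4^n$, so it is a square in $k(\Gamma)$. Hence $\nu(\phi)=\sn$.

Let $g\in\Gamma(k)$. As $\Gamma$ is rational, there is a rational curve $g(t)$ in $\Gamma$ with $g(0)=1$ and $g(1)=g$. The element $\delta=\phi(g(t))-\cl(g(t))$ lies in $M'_1(k(t))=M'_1(k)$. Let $t_0\in\{0,1\}$. Over the henselization at $t_0$, the element $g(t_0)^{-1}g(t)$ is a square in $\Gamma$, so it is killed by $\cl$. Specializing at $t_0$ we get $\delta=\phi(g(t_0))-\cl(g(t_0))$. Comparing the two values of $t_0$ gives $\phi(g)-\phi(1)=\cl(g)$.
\end{proof}

\subsection{Pull-back by the commutator}

\begin{proposition}\label{prop_theta}
There exist a class $\theta\in\cE\bigl((\Omega\times\Omega)_C\bigr)$ and a $\widetilde W$-invariant bilinear form $B$ on $X_*/2$ with the following properties:

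\smallskip

\noindent{\rm (i)} $\langle\theta,(a,b)\rangle=\cl([a,b])$ for all $a,b\in\Omega(k)$;

\smallskip

\noindent{\rm (ii)} the pull-back of $\theta$ to $(Y_2)_C$ is $[a\cup_Bb]$.
\end{proposition}

\begin{proof}
Restrict $\rho$ to $G_C$ and subtract the pull-back of $\rho|_{C\times1}$. We get an $M_2$-torsor on $G_C$ with a trivialization along $C\times1$. Let $\mathcal R$ be its pull-back by the commutator map $\Omega\times\Omega\to G$. It is canonically trivialized over the two axes $a=1$ and $b=1$, and over $Y_2$.

For smooth $Y$, the spectral sequence of Bloch and Ogus \cite{BO} gives a natural injection $H^1(Y,\cH^2)\to H^3(Y,\ZZ/2)$ and a natural surjection $H^2(Y,\ZZ/2)\to H^0(Y,\cH^2)$.

\smallskip

\noindent{\it The $\cH^2$-torsor $\nu\mathcal R$ is trivial.}
For a connected $k$-group $H$, let $K(H)$ be the direct summand of the complex of Galois modules $R\Gamma(H_{\overline k},\ZZ/2)$ that vanishes at $1$. Its cohomology lies in degrees $\geq1$. The classes on $(H\times H)_C$ that vanish on both axes form the group $H^*(C,K(H)^{\otimes2})$. So the class of $\nu\mathcal R$ lies in $H^3(C,K(\Omega)^{\otimes2})$.

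Over $\overline k$ the variety $\Omega$ is isomorphic to $G\times S$, and $G$ has no cohomology in degrees $1$ and $2$. Thus the cone of $K(S)^{\otimes2}\to K(\Omega)^{\otimes2}$ lies in degrees $\geq4$, and our class comes from some $\kappa\in H^3(C,K(S)^{\otimes2})$.

Let $F$ be the function field of the variety of Borel subgroups of $G$, and let $T$ be a maximal torus of a Borel subgroup of $\Omega_F$. It is an extension of the quasi-trivial torus $S_F$ by the quasi-trivial torus $T\cap G_F$, so $T\to S_F$ has a section. Since $T$ is commutative, pulling back along this section shows that $\kappa_F=0$. The cohomology sheaves $\mathcal K^i$ of $K(S)^{\otimes2}$ are locally constant on $C$ and vanish for $i<2$. We thus have an exact sequence
$$
0\to H^1(C,\mathcal K^2)\to H^3(C,K(S)^{\otimes2})\to H^0(C,\mathcal K^3).
$$
The outer groups inject into their analogues over $F$, because $\pi_1(C_F)\to\pi_1(C)$ is onto. Hence $\kappa=0$.

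\smallskip

\noindent{\it Definition of $\theta$.}
Choose a trivialization of $\nu\mathcal R$. After modifying it by sections of $\cH^2$ pulled back from the two factors, we may assume that it is the canonical one on both axes. Let $\theta$ be the class of $\mathcal R$ with this trivialization. Property (i) is Proposition \ref{prop_rho}.

Over $(Y_2)_C$ we have $\theta=[\beta]$, where $\beta\in H^0((Y_2)_C,\cH^2)$ is the difference between the chosen trivialization and the canonical one. It vanishes on both axes. It therefore lifts to a class in $H^2((Y_2)_C,\ZZ/2)$ that vanishes on both axes. By the K\"unneth formula, such classes are exactly the global sections over $\cT_C$ of the tensor square of $\Hom(T[2],\ZZ/2)$. These sections are the $\widetilde W$-invariant bilinear forms $B$, and the class attached to $B$ is $a\cup_Bb$.
\end{proof}

\section{A quadratic refinement}\label{sec_psi}

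\subsection{Construction}
Let $\gt^{\rs}\subset\gt$ be the open subset where no root vanishes. In the Appendix (Lemma \ref{lem_heis}) we construct a $\widetilde W$-invariant alternating form $B_0$ on $X_*/2$, with $B_0(\alpha^\vee,-)=\alpha$ for every root $\alpha$. We also construct a central extension of finite \'etale group schemes over $\gt^{\rs}$,
\begin{equation}\label{eq_heis}
1\to\ZZ/2\to\mathcal V\to T[2]\to1 ,
\end{equation}
whose commutator form is $B_0$. Its monodromy around the divisor $d\alpha=0$ is the automorphism of the extension given by $\alpha\in\Hom(T[2],\ZZ/2)$.

\begin{proposition}\label{prop_psi}
There is a class $\Psi\in\cE(\Omega_C)$ with the following properties:

\smallskip

\noindent{\rm (i)} $\langle\Psi,a\rangle=0$ for every regular semisimple $a\in\Omega(k)$;

\smallskip

\noindent{\rm (ii)} $\Psi(ab)-\Psi(a)-\Psi(b)=[a\cup_{B_0}b]$ in $\cE\bigl((Y_2)_C\bigr)$.
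\end{proposition}

\begin{proof}
\noindent{\it Step 1: a class on the universal torus.}
Let $Y=\gt\times_\cT Y_1$ be the variety of triples $(T,z,a)$ with $z\in\Lie(T)$ and $a\in T$. Let $H\subset Y$ be the divisor where $z$ is not regular. The connecting map of \eqref{eq_heis}, applied to the Kummer class of $a$, gives a class
$$
\psi(z,a)\in H^2(Y\smallsetminus H,\ZZ/2).
$$
By Zarhin's formula for the connecting map of a central extension, see \cite{PR},
\begin{equation}\label{eq_zarhin}
\psi(z,ab)-\psi(z,a)-\psi(z,b)=a\cup_{B_0}b .
\end{equation}

We compute the residue of $\psi$ along $H$. At a smooth point of $H$ exactly one pair of roots $\pm\alpha$ vanishes on $z$. The choice of one of them defines an \'etale double cover $\widetilde H$ of the smooth locus of $H$. Over the henselization at the generic point of $H$, with uniformizer $\varpi$, the extension \eqref{eq_heis} is the twist of an unramified extension by the class $(\varpi)\cdot\alpha$. So $\psi$ is the sum of an unramified class and of $(\varpi)\cup\alpha_*(a)$, where $\alpha_*(a)$ is the Kummer class of $\alpha(a)$ in the norm one torus of $\widetilde H$. Locally on the smooth locus of $H$ we can write $\alpha(a)=u/\overline u$ with $u$ a unit on $\widetilde H$. Then $\alpha_*(a)$ is the class of $u\overline u$, which is therefore the residue of $\psi$.

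Every point of $\widetilde H_C$ is isotropic. Indeed, its residue field splits $Q$, and the cocharacter $\alpha^\vee$ of $G$ is defined over it. We can thus put
$$
x(a)=\tr_{\widetilde H_C/H_C}(u).
$$
This is a section of $M_1$ on the smooth locus of $H_C$. It does not depend on the choice of $u$, it is additive in $a$, and it vanishes where $\alpha(a)=1$. Moreover $\nu(x(a))$ is the residue of $\psi$.

The pair $(\psi,x)$ defines an element of $\cE(Y_C)$. By Lemma \ref{lem_E} it is the pull-back of a unique $\Psi_1\in\cE((Y_1)_C)$. By \eqref{eq_zarhin}, the additivity of $x$ and Lemma \ref{lem_E} again, we have
\begin{equation}\label{eq_psi1}
\Psi_1(T,ab)-\Psi_1(T,a)-\Psi_1(T,b)=[a\cup_{B_0}b]\quad\text{in }\cE\bigl((Y_2)_C\bigr).
\end{equation}
If $(T,a)\in Y_1(k)$, choose a regular $z\in\Lie(T)(k)$. The restriction of $\Psi_1$ to $C\times(T,a)$ is then the constant class $\psi(z,a)\in H^2(k)$. Hence
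\begin{equation}\label{eq_psi2}
\langle\Psi_1,(T,a)\rangle=0 .
\end{equation}

\noindent{\it Step 2: a class on the group.}
The projection $\pi:Y_1\to\Omega$ is an isomorphism over the open set $\Omega^{\rs}$ of regular semisimple elements. The semisimple elements outside $\Omega^{\rs}$ have codimension $3$. So a point of codimension one of $\Omega\smallsetminus\Omega^{\rs}$ has a nontrivial unipotent part, and $G$ is isotropic over its residue field. Thus $\Omega^{\rs}_C$ is large in $\Omega_C$, and there is a unique $\Psi\in\cE(\Omega_C)$ that agrees with $\Psi_1$ on it. By \eqref{eq_psi1} and \eqref{eq_psi2}, it is enough to prove that $\pi^*\Psi=\Psi_1$.

The complement of $\Omega^{\rs}$ in $Y_1$ is the irreducible divisor $E$ where $\alpha(a)=1$ for some root $\alpha$. Let $F=k(E_C)$. By \eqref{eq_pairs}, the difference $\Psi_1-\pi^*\Psi$ is represented by a pair $(0,\epsilon)$ supported on $E_C$, with $\epsilon\in M'_1(F)$. We have to show that $\epsilon=0$.

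\smallskip

\noindent{\it Step 3: a line in the exceptional divisor.}
Let $(T,a)$ be the tautological $F$-point of $E$. The centralizer $L$ of $a$ in $\Omega_F$ is reductive with roots $\pm\alpha$. Its derived group is $\SL_1(D)$ for a quaternion $F$-algebra $D$. Let $D_0=\Lie(\SL_1(D))$. The map $T'\mapsto\Lie(T')\cap D_0$ identifies the variety of maximal tori of $L$ with the complement of the conic of $D$ in the plane $\mathbf P(D_0)$.

Choose a line $\ell$ through $T$ that meets this conic in an \'etale subscheme $\Spec F'$ of degree $2$, and put $\ell^\circ=\ell\smallsetminus\Spec F'$. The factors of $F'$ split $D$ and $Q$, so they are isotropic and $\ell^\circ$ is large in $\ell$. Let
$$
j:\ell^\circ\to E_C,\qquad T'\mapsto(T',a),
$$
where the component in $C$ is the tautological $F$-point. This map lands in the smooth locus of $E_C$. The normal line of $E$ at $(T',a)$ is $\Lie(T')/\ker(d\alpha)\cong\Lie(T')\cap D_0$. So the normal bundle pulls back to $\cO(-1)$.

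Since $M'_0=0$, the element $\epsilon$ is unramified on the smooth locus of $E_C$. Its pull-back $j^*\epsilon\in M'_1(F(\ell))=M'_1(F)$ is constant, and evaluation at $T$ shows that it equals $\epsilon$. Rule (P2) now gives
$$
\textstyle\int j^*(\Psi_1-\pi^*\Psi)=-\epsilon .
$$
The map $\pi\circ j$ is constant, so $\int j^*\pi^*\Psi=0$. It remains to show that $\int j^*\Psi_1=0$.

\smallskip

\noindent{\it Step 4: the integral over the line.}
Let $W$ be the open subset of the vector bundle $j^*\gt$ where no root other than $\pm\alpha$ vanishes. The map $W\to Y_C$ meets $H_C$ only at smooth points, and transversally. Since $\alpha(a)=1$, the pull-back of $x$ is zero. By (P1), the pull-back of $\Psi_1$ to $W$ comes from $H^0(W,\cH^2)$. A general element of the center of $\Lie(L)$ gives a section of $W\to\ell^\circ$. Hence $j^*\Psi_1=[\xi]$ for some $\xi\in H^0(\ell^\circ,\cH^2)$.

Let $u\in F'^\times/F'^{\times2}$ be the residue of $\xi$ along $\Spec F'$. By reciprocity on $\ell$, the norm of $u$ is a square, so $u\in F^\times F'^{\times2}$. Therefore $\int[\xi]=\tr_{F'/F}(u)=0$.
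\end{proof}

\subsection{Vanishing of the commutator}

\begin{theorem}\label{thm_odd}
A group of type $D_n$ with $n$ odd has property {\rm (C)}.
\end{theorem}

\begin{proof}
We are in the setting of \S\ref{subsec_setting}. Let $\theta$ and $B$ be as in Proposition \ref{prop_theta}.

We first compare $B$ with $B_0$. The invariance of $B$ under the reflection in a root $\alpha$ reads
$$
\alpha(y)B(\alpha^\vee,y')+\alpha(y')B(y,\alpha^\vee)+\alpha(y)\alpha(y')B(\alpha^\vee,\alpha^\vee)=0 .
$$
On $X_*/2$ the root $\alpha$ is nonzero and kills $\alpha^\vee$. It follows that $B(\alpha^\vee,-)=B(-,\alpha^\vee)=m\alpha$ for some $m\in\ZZ/2$. Since all roots are conjugate, $m$ does not depend on $\alpha$. So $B-mB_0$ is the pull-back of a Galois invariant bilinear form on the quotient of $X_*/2$ by the coroots, which is $S[2]$. This form defines a cup product $\chi\in H^2(\Omega\times\Omega,\ZZ/2)$, pulled back from $S\times S$. Consider the class
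$$
\Theta=\theta-[\chi]-m\bigl(\Psi(ab)-\Psi(a)-\Psi(b)\bigr)\in\cE\bigl((\Omega\times\Omega)_C\bigr).
$$
By Propositions \ref{prop_theta}(ii) and \ref{prop_psi}(ii), its pull-back to $(Y_2)_C$ is zero.

Now let $a,b\in\Omega(k)$ be such that $a$, $b$ and $ab$ are regular semisimple. By Proposition \ref{prop_deform}, the pair $(a,b)$ is linked to a pair $(a',b')$ that lifts to $Y_2$. So \eqref{eq_linked} gives
$$
\langle\Theta,(a,b)\rangle=\langle\Theta,(a',b')\rangle=0 .
$$
On the other hand, $\chi(a,b)$ is a constant class, so its integral vanishes. The terms involving $\Psi$ vanish by Proposition \ref{prop_psi}(i). Hence $\cl([a,b])=\langle\theta,(a,b)\rangle=0$, and $[a,b]\in RG(k)$ by Lemma \ref{lem_M}(3). Since $\Omega(k)\to\Gad(k)$ is onto, this proves (C).
\end{proof}

\section{Proof of the main results}\label{sec_proof}

\subsection{Passage to arbitrary fields}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_special}]
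For Theorem \ref{thm_main}, Lemma \ref{lem_levi} reduces us to a simply connected absolutely almost simple group of type $A$, $B$, $C$, $G_2$ or non-trialitarian $D$. In characteristic zero such a group has property (C) by Proposition \ref{prop_abc}, Corollary \ref{cor_even} and Theorem \ref{thm_odd}. Theorem \ref{thm_special} in characteristic zero follows from Proposition \ref{prop_special} and Theorem \ref{thm_odd}, applied over the fixed field of a Sylow $p$-subgroup of the absolute Galois group.

Suppose that $k$ has positive characteristic. Let $O$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. The group $\Gsc$ lifts to a semisimple simply connected $O$-group scheme $\mathfrak G$, with the same Galois action on the Dynkin diagram. The points $a,b$ lift to $\tilde a,\tilde b\in\mathfrak G^{\mathrm{ad}}(O)$. By what precedes, $c(\tilde a,\tilde b)$ is $R$-trivial over a finite extension $K'/K$. We can take $K'=K$ for Theorem \ref{thm_main}, and $[K':K]$ prime to $p$ for Theorem \ref{thm_special}.

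The degree over $k$ of the residue field $k'$ of $K'$ divides $[K':K]$. There is a specialization map $\mathfrak G(K')/R\to\Gsc(k')/R$ that sends the class of an integral point to the class of its reduction (\cite{Gi2}, \cite[Theorem A.10]{CHHKPS}; see \cite[\S 8.4]{GS}). Hence $c(a,b)$ is $R$-trivial over $k'$.
\end{proof}

\subsection{Two consequences}

\begin{corollary}
Let $G$ be a reductive group over a field $k$, all of whose factors are isotropic. If none of them has Tits index $E_{8,1}^{133}$, then $G(k)/R$ is abelian.
\end{corollary}

\begin{proof}
By the tables of \cite{Ti1}, Theorem \ref{thm_main} applies to every isotropic index except $E_{7,1}^{78}$, $E_{8,2}^{78}$ and $E_{8,1}^{133}$. For the first two, the simply connected group is $R$-trivial \cite{ACP,Th}. So each factor has property (C).
\end{proof}

The next statement concerns $R$-equivalence over a ring, as defined in \cite[\S 2]{GS}.

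\begin{corollary}
Let $G$ be as in Theorem \ref{thm_main} and assume that $k$ is infinite. Then $G(B)/R$ is abelian for every semilocal $k$-algebra $B$.
\end{corollary}

\begin{proof}
The hypothesis of Theorem \ref{thm_main} is stable under field extensions. So the commutator of the generic pair is $R$-trivial over $k(G\times G)$. By spreading out, it is $R$-trivial over the coordinate ring of a dense affine open subset $V\subset G\times G$. Let $a,b\in G(B)$. Since $RG(k)$ is Zariski dense and $B$ is semilocal, there are $r,r'\in RG(k)$ with $(ar,br')\in V(B)$. Then $[ar,br']\in RG(B)$, and hence $[a,b]\in RG(B)$.
\end{proof}

\section{Appendix: a Heisenberg group over the regular locus}

We keep the notation of \S\ref{subsec_setting}. The construction below combines Tits' lifting of the Weyl group \cite{Ti2} with the way in which Langlands and Shelstad split its cocycle \cite[\S 2]{LS}. Heisenberg groups of this kind also occur in the work of Thorne \cite{Tho}.

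\begin{lemma}\label{lem_heis}
There is a $\widetilde W$-invariant alternating form $B_0$ on $X_*/2$ such that $B_0(\alpha^\vee,-)=\alpha$ for every root $\alpha$. Over $\gt^{\rs}$ there is a finite \'etale central extension $\mathcal V$ of $T[2]$ by $\ZZ/2$, with commutator form $B_0$, whose monodromy around the divisor $d\alpha=0$ is given by $\alpha\in\Hom(T[2],\ZZ/2)$.
\end{lemma}

\begin{proof}
\noindent{\it The abstract group.}
Fix simple roots $\alpha_i$. For the $*$-action, $X_*$ is an extension of the permutation lattice $X_*(S)$ by the permutation lattice $\bigoplus\ZZ\alpha_i^\vee$, so this extension splits. Hence $X_*$ has a $*$-stable basis $\mathcal B$ that contains the simple coroots. Define $B_0$ on $\mathcal B$ by
$$
B_0(\alpha_i^\vee,y)=B_0(y,\alpha_i^\vee)=\alpha_i(y)\bmod2,
$$
and by $B_0(y,y')=0$ if neither $y$ nor $y'$ is a coroot. This is consistent because the Cartan matrix is symmetric, and $B_0$ is alternating.

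Let $\mathbf V$ be the group generated by a central element $\varepsilon$ of order $2$ and by elements $\tilde y$ for $y\in\mathcal B$, subject to $\tilde y^2=\varepsilon$ and $[\tilde y,\tilde y']=\varepsilon^{B_0(y,y')}$. It is a central extension of $X_*/2$ by $\ZZ/2$. The $*$-action lifts to it by permuting the generators. The automorphisms of the extension form the group $\Lambda=\Hom(X_*/2,\ZZ/2)$.

\smallskip

\noindent{\it Lifting the Weyl group.}
Let $g_i\in\mathbf V$ be the generator above $\alpha_i^\vee$. Put $n_i(g)=gg_i$ if $g$ does not commute with $g_i$, and $n_i(g)=g$ otherwise. Since $g_i^2=\varepsilon$, this is an automorphism of $\mathbf V$. It lifts the simple reflection, and $n_i^2=\alpha_i\in\Lambda$. In particular $B_0$ is $\widetilde W$-invariant, which gives $B_0(\alpha^\vee,-)=\alpha$ for all roots.

If $\alpha_i\perp\alpha_j$, then $n_j(g_i)=g_i$, so $n_i$ and $n_j$ commute. If $\alpha_i$ and $\alpha_j$ are adjacent, then $n_in_j(g_i)=g_ig_jg_i=g_j$, so $n_in_jn_i=n_jn_in_j$. Thus the braid relations hold. Using reduced expressions and the $*$-action, we obtain lifts $n(w)\in\Aut(\mathbf V)$ of all $w\in\widetilde W$. Induction on the length, as in \cite[Lemma 2.1.A]{LS}, gives
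$$
n(w)\,n(w')=t(w,w')\,n(ww'),
$$
where $t(w,w')\in\Lambda$ is the sum of the roots $\alpha>0$ such that $w^{-1}\alpha<0$ and $(ww')^{-1}\alpha>0$.

\smallskip

\noindent{\it The monodromy.}
Let $\Pi$ be the \'etale fundamental group of $\gt^{\rs}$. It acts on $X_*$ through $\widetilde W$, and we write $n(\sigma)$ and $t(\sigma,\tau)$ for $\sigma,\tau\in\Pi$. On the universal cover choose $\sqrt{-1}$, and for each $\alpha>0$ choose a square root $s_\alpha$ of the unit $d\alpha(z)$. Write $\sigma(\sqrt{-1})=(-1)^{e(\sigma)}\sqrt{-1}$. For $\alpha>0$, let $\beta$ be the positive root among $\pm\sigma^{-1}\alpha$, and write
$$
\sigma(s_\beta)=(\sqrt{-1})^{\,a_\alpha(\sigma)+2b_\alpha(\sigma)}\,s_\alpha,\qquad a_\alpha(\sigma),\,b_\alpha(\sigma)\in\{0,1\}.
$$
Then $a_\alpha(\sigma)=1$ exactly when $\sigma^{-1}\alpha<0$. Computing the action of $\sigma\tau$ in two ways, we find
\begin{equation}\label{eq_carry}
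b_\alpha(\sigma\tau)\equiv b_\alpha(\sigma)+b_\beta(\tau)+a_\alpha(\sigma)a_\beta(\tau)+e(\sigma)a_\beta(\tau)\pmod2 .
\end{equation}

Let $\varrho$ be the character equal to $1$ on the simple coroots and to $0$ on the rest of $\mathcal B$. It is $*$-invariant, and we have
$$
\sum_{\alpha>0}a_\alpha(\sigma)a_\beta(\tau)\,\alpha=t(\sigma,\tau),\qquad
\sum_{\beta>0}a_\beta(\tau)\,\beta=\varrho-\tau\varrho .
$$
Define
$$
u(\sigma)=\sum_{\alpha>0}b_\alpha(\sigma)\,\alpha+e(\sigma)\,\sigma\varrho\ \in\Lambda .
$$
Multiplying \eqref{eq_carry} by $\alpha$ and summing over $\alpha>0$, we get $u(\sigma\tau)=u(\sigma)+\sigma u(\tau)+t(\sigma,\tau)$. Hence $\sigma\mapsto u(\sigma)\,n(\sigma)$ is a continuous action of $\Pi$ on $\mathbf V$ that lifts its action on $X_*/2$. This action defines $\mathcal V$.

A generator of the inertia group along $d\alpha=0$ acts trivially on $X_*$ and on $\sqrt{-1}$. It changes the sign of $s_\alpha$ and fixes the other square roots. It therefore acts on $\mathbf V$ by $\alpha\in\Lambda$.
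\end{proof}

\begin{thebibliography}{CHHKPS}

\bibitem[ACP]{ACP} S. Alsaody, V. Chernousov, A. Pianzola, \emph{On the Tits--Weiss conjecture and the Kneser--Tits conjecture for $E_{7,1}^{78}$ and $E_{8,2}^{78}$}, Forum Math. Sigma 9 (2021).

\bibitem[BS]{BS} C. Balwe, A. Sawant, \emph{$R$-equivalence and $\mathbb A^1$-connectedness in anisotropic groups}, Int. Math. Res. Not. (2015); arXiv:1408.6627.

\bibitem[BO]{BO} S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.

\bibitem[BD]{BD} J.-L. Brylinski, P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001), 5--85.

\bibitem[CM1]{CM1} V. Chernousov, A. Merkurjev, \emph{$R$-equivalence and special unitary groups}, J. Algebra 209 (1998), 175--198.

\bibitem[CM2]{CM2} V. Chernousov, A. Merkurjev, \emph{$R$-equivalence in spinor groups}, J. Amer. Math. Soc. 14 (2001), 509--534.

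\bibitem[CGP]{CGP} J.-L. Colliot-Th\'el\`ene, P. Gille, R. Parimala, \emph{Arithmetic of linear algebraic groups over two-dimensional geometric fields}, Duke Math. J. 121 (2004), 285--341.

\bibitem[CHHKPS]{CHHKPS} J.-L. Colliot-Th\'el\`ene, D. Harbater, J. Hartmann, D. Krashen, R. Parimala, V. Suresh, \emph{Local-global principles for constant reductive groups over semi-global fields}, Michigan Math. J. 72 (2022).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 175--229.

\bibitem[De]{De} F. D\'eglise, \emph{Modules homotopiques}, Doc. Math. 16 (2011), 411--455.

\bibitem[Gi1]{Gi1} P. Gille, \emph{La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES 86 (1997), 199--235.

\bibitem[Gi2]{Gi2} P. Gille, \emph{Sp\'ecialisation de la $R$-\'equivalence pour les groupes r\'eductifs}, Trans. Amer. Math. Soc. 356 (2004), 4465--4474.

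\bibitem[Gi3]{Gi3} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, S\'eminaire Bourbaki, expos\'e 983, Ast\'erisque 326 (2009), 39--81.

\bibitem[GS]{GS} P. Gille, A. Stavrova, \emph{$R$-equivalence on reductive group schemes}, arXiv preprint (2021).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of Involutions}, Colloquium Publications 44, Amer. Math. Soc., 1998.

\bibitem[Kr]{Kr} D. Krashen, \emph{Zero cycles on homogeneous varieties}, Adv. Math. 223 (2010), 2022--2048.

\bibitem[LS]{LS} R. P. Langlands, D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987), 219--271.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Cubic Forms}, second edition, North-Holland, 1986.

\bibitem[Me1]{Me1} A. Merkurjev, \emph{The norm principle for algebraic groups}, St. Petersburg Math. J. 7 (1996), 243--264.

\bibitem[Me2]{Me2} A. Merkurjev, \emph{$R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES 84 (1996), 189--213.

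\bibitem[PR]{PR} B. Poonen, E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011), 1305--1318.

\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[Sc]{Sc} F. Scavia, \emph{The norm principle for extended Clifford groups}, arXiv:2609.30607 (2026).

\bibitem[Th]{Th} M. Thakur, \emph{Albert algebras and the Tits--Weiss conjecture}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Tho]{Tho} J. A. Thorne, \emph{Arithmetic invariant theory and $2$-descent for plane quartic curves}, Algebra Number Theory 10 (2016).

\bibitem[Ti1]{Ti1} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966), 33--62.

\bibitem[Ti2]{Ti2} J. Tits, \emph{Normalisateurs de tores I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966), 96--116.

\bibitem[Vo]{Vo} V. E. Voskresenski\u{\i}, \emph{Algebraic Groups and Their Birational Invariants}, Transl. Math. Monographs 179, Amer. Math. Soc., 1998.

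\bibitem[Za]{Za} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962), 434--451.

\end{thebibliography}

\end{document}
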